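\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{cex}[theorem]{Counterexample}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\W}{\mathbb{W}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\lr}{\leftrightarrow}
\newcommand{\1}{\mathbf{1}}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title[The critical social network model]{The social network model is disconnected at its critical density}
\author{Claude}
\date{Autonomous unpublished manuscript}

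\begin{abstract}
We determine the behavior of the social network model at its critical density on every nonamenable transitive graph. There are infinitely many friend clusters, each of them visits each vertex only finitely often, and the smallest connection probability within distance $n$ decays exponentially in $n$. This follows from a finite-size criterion for connectivity of Poisson systems of possibly infinite sets on nonamenable products. The criterion also shows that on such products random interlacements are disconnected at their connectivity threshold and Bernoulli percolation has no unique infinite cluster at $p_u$. The last statement removes the assumption on the automorphism group from a theorem of Peres.
\end{abstract}
\maketitle

\section{Introduction}

In the social network model, each vertex of an infinite regular graph $X$ initially holds an independent Poisson($\la$) number of walkers. The walkers perform independent lazy simple random walks in discrete time. Two of them become acquainted when they occupy the same vertex at the same time. A \emph{friend cluster} is a class of walkers who are eventually linked by chains of acquaintances, where the meetings along a chain may occur in any order. The model is \emph{connected} if there is only one friend cluster.

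The model is due to Benjamini and was first studied on finite graphs \cite{BH19}. Hermon, Morris, Qin and Sly \cite{HMQS20} proved that on amenable transitive graphs it is connected for every $\la>0$. On nonamenable graphs they found a critical density $\la_c\in(0,\infty)$ such that the model is a.s.\ disconnected for $\la<\la_c$ and a.s.\ connected for $\la>\la_c$. The case $\la=\la_c$ was left undecided. To our knowledge it has not been settled for any nonamenable graph, including regular trees.

The corresponding question for Bernoulli percolation is whether the infinite cluster is unique at the uniqueness threshold $p_u$, see \cite{BS96} and the survey \cite[Section 9]{HJ06}. Here the answer depends on the graph. Uniqueness holds at $p_u$ on planar nonamenable transitive graphs \cite{BS01}. It fails on the product of a regular tree with $\Z$ \cite{Sch99} and on Cayley graphs of Kazhdan groups \cite{LS99}. Peres \cite{Per00} proved that it fails on a product $X\times Y$ of infinite quasi-transitive graphs if the \emph{group} $\Aut(X)$ is nonamenable, and asked whether it suffices that the \emph{graph} $X$ be nonamenable. Further classes of groups are treated in \cite{GT16} and \cite{HP24}.

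We answer both questions by means of one general result, Theorem~\ref{main}. We first state its two principal applications. All graphs below are connected and locally finite. A graph of bounded degree is called nonamenable if its Cheeger constant is positive. We write $x\sim x'$ if some friend cluster contains both a walker starting at $x$ and a walker starting at $x'$.

\begin{theorem}[\textbf{Social network model}]\label{sn}
Let $X$ be an infinite nonamenable transitive graph and fix a holding probability in $(0,1)$. Let $\la_c$ be the infimum of the densities at which the model is a.s.\ connected. For $\la>\la_c$ the model is a.s.\ connected. There is a constant $c>0$ such that for all $\la\in(0,\la_c]$, and in particular at $\la=\la_c$, the following hold.
\begin{itemize}
\item[(i)] There are a.s.\ infinitely many friend clusters.
\item[(ii)] A.s.\ every friend cluster visits every vertex at only finitely many times.
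\item[(iii)] $\min\{P_\la[x\sim x']: d_X(x,x')\le n\}\le\sqrt2\,e^{-cn}$ for all $n\ge1$.
\end{itemize}
\end{theorem}

Thus the transition is discontinuous, and there is no density at which a friend cluster is recurrent without containing all walkers.

\begin{theorem}[\textbf{Bernoulli percolation}]\label{ber}
Let $X$ and $Y$ be infinite quasi-transitive graphs and let $X$ be nonamenable. Then Bernoulli bond percolation on $X\times Y$ at $p_u$ a.s.\ does not have a unique infinite cluster.
\end{theorem}

\begin{remark}
Examples not covered by \cite{Per00} are the products of $\Z$ with the grandparent graph or with the Diestel--Leader graph $DL(2,3)$. These graphs are nonunimodular, so $p_c<p_u$ by \cite{Hut20}. Hence they have infinitely many infinite clusters at $p_u$.\hfill$\Box$
\end{remark}

A third application, to random interlacements, is given in Corollary~\ref{ri}.

The idea of the proof is easiest to see for Bernoulli percolation on $X\times\Z$. Suppose that the infinite cluster is unique at $p$. Then connection probabilities are bounded below, regardless of distance. We place in $X$ a tree with long edges and very large degree. Fix two heights and call an edge of the tree good if its endpoints are connected within a bounded window at both heights. The probability of being good exceeds the reciprocal of the branching number, and this remains true slightly below $p$. Goodness is an increasing event with a finite range of dependence. For such events on a tree, the criterion for percolation does not involve the range. So there is a good ray, along which two clusters run side by side, and a small increase of the parameter joins them. This gives long-range order below $p$.

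Joining two parallel clusters by sprinkling is the strategy of \cite{Per00}. There the clusters come from the fact that invariant percolation with large marginals percolates, which requires a nonamenable group. We use instead an embedding theorem of Benjamini and Schramm \cite{BS97} and the second moment method of Lyons \cite{Lyo89}. The social network model is a percolation model on the space-time graph $X\times\Z$ in which each walker contributes an infinite set, so that distant windows are dependent. We make the tree sparse enough that the walkers responsible for this dependence can be discarded.

\textbf{Organization of the paper.} Section~\ref{model} describes the general model and states Theorem~\ref{main}, which is proved in Section~\ref{proof}. Section~\ref{rec} deals with recurrence of clusters. The applications, including Theorems~\ref{sn} and~\ref{ber}, are derived in Section~\ref{ex}. Two technical lemmas are proved in the appendix.

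\section{The Poisson model and the main result}\label{model}

Let $X$ and $Y$ be infinite graphs, with $X$ nonamenable. Let $\Gamma_X\le\Aut(X)$ and $\Gamma_Y\le\Aut(Y)$ have finitely many orbits. The group $\Gamma:=\Gamma_X\times\Gamma_Y$ acts on the Cartesian product $V:=X\times Y$, whose graph distance is $d=d_X+d_Y$. We denote by $\Delta$ the maximal degree of $V$, by $B(z,r)$ and $B_X(x,r)$ the balls in $V$ and $X$, and by $A^r$ the $r$-neighborhood of a subset $A$ of $V$ or of $Y$.

Let $\W$ be the set of non-empty subsets of $V$, with the product $\sigma$-field. Its elements are called \emph{grains}. Put $\W_A:=\{w\in\W: w\cap A\ne\emptyset\}$ and $\W_z:=\W_{\{z\}}$. The model is specified by a measure $\nu$ on $\W$ and a number $\varrho\in\{0,1\}$. Under $P_\la$, $\la>0$, the configuration $\om$ is a Poisson process on $\W$ with intensity $\la\nu$.

\begin{defi}
A vertex is \textbf{covered} if it belongs to a grain of $\om$. For $U\subseteq V$ we write \emph{$z\lr z'$ in $U$} if there are covered vertices $z=z_0,\ldots,z_k=z'$ in $U$ such that for each $i$ the vertices $z_{i-1}$ and $z_i$ belong to a common grain of $\om$ or satisfy $d(z_{i-1},z_i)\le\varrho$. For sets, $A\lr B$ means that $z\lr z'$ for some $z\in A$ and $z'\in B$. We omit $U$ if $U=V$. The equivalence classes of $\lr$ are the \textbf{clusters}.
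\end{defi}

The event $\{z\lr z'\text{ in }U\}$ is increasing and depends only on the grains in $\W_U$. We need three assumptions. The first one is invariance.
\[\tag{INV}\text{The measure $\nu$ is invariant under $\Gamma$.}\]
The second one limits the dependence caused by large grains. For $z=z'$ it says that $\nu[\W_z]$ is finite.
\[\tag{DEC}\begin{gathered}\text{There are $C_0,a>0$ such that}\\ \nu[\W_z\cap\W_{z'}]\le C_0e^{-a\,d(z,z')}\quad\text{for all }z,z'\in V.\end{gathered}\]
The third one is an ellipticity condition.
\[\tag{EL}\begin{gathered}\text{There is $R_0\in\N$ such that}\\ P_1[z\lr z'\text{ in }B(z,R_0)]>0\quad\text{for all neighbors }z,z'\in V.\end{gathered}\]

We use standard facts about Poisson processes, see \cite{LaP18}. These are the superposition, restriction and marking theorems, the Harris--FKG inequality and the Mecke equation. We also use that Poisson processes with equivalent finite intensity measures have equivalent laws. By the last fact, (INV) and (EL),
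\[
p_\la:=\inf\{P_\la[z\lr z'\text{ in }B(z,R_0)]: d(z,z')=1\}>0\quad\text{for all }\la>0.
\]
We call a finite set $F\subseteq V$ \emph{filled} if $z\lr z'$ in $B(z,R_0)$ for all neighbors $z,z'\in F$. If $F$ is filled, is connected and has at least two elements, then all its vertices are connected to each other in $F^{R_0}$. Put $\tau_\la(z,z'):=P_\la[z\lr z']$. The FKG inequality gives
\begin{equation}\label{fkg}
P_\la[F\text{ is filled}]\ge p_\la^{\Delta\#F}\quad\text{and}\quad
\tau_\la(z,z'')\ge\tau_\la(z,z')\,\tau_\la(z',z'').
\end{equation}

Our criterion is stated in terms of the smallest connection probability in the direction of $X$,
\[
\kappa_\la(n):=\min\{\tau_\la((x,y),(x',y)):\ d_X(x,x')\le n,\ y\in Y\}.
\]
By (INV) this is a minimum over finitely many values. A similar quantity was used at $p_c$ in \cite{Hut16}.

\begin{theorem}[\textbf{Criterion for connectivity}]\label{main}
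Assume {\rm (INV), (DEC)} and {\rm (EL)}. There is an $\ell\in\N$, depending only on $X$ and $a$, such that the set
\[
\Lambda:=\{\la>0:\ \kappa_\la(m\ell)>2^{-m/2}\text{ for some }m\ge1\}
\]
has the following properties.
\begin{itemize}
\item[(a)] $\Lambda=(\la_u,\infty)$ for some $\la_u\in[0,\infty)$.
\item[(b)] If $\la\notin\Lambda$, then the number of infinite clusters is $P_\la$-a.s.\ $0$ or $\infty$.
\item[(c)] If $\la\in\Lambda$, then $\inf_{z,z'}\tau_\la(z,z')>0$ and $P_\la$-a.s.\ all infinite grains lie in the same cluster. Moreover, there is an $R\in\N$ such that for every infinite connected $H\subseteq Y$ and all infinite $A,B\subseteq X\times H$,
\begin{equation}\label{AB}
P_\la[A\lr B\text{ in }X\times H^R]=1.
\end{equation}
\end{itemize}
\end{theorem}

The set $H$ in (\ref{AB}) will allow us to avoid meetings at negative times in the social network model.

\section{Proof of Theorem \ref{main}}\label{proof}

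We assume (INV), (DEC) and (EL) throughout this section and the next. The proofs of the following two lemmas are given in the appendix.

\begin{lemma}[\textbf{Sprinkling}]\label{spr}
Let $F_1,F_2,\ldots\subseteq V$ have bounded cardinalities and suppose that each vertex belongs to only finitely many of them. Then for every $\eps>0$, $P_\eps$-a.s.\ at least one of these sets is filled.
\end{lemma}

\begin{lemma}\label{ns}
Let $A\subseteq V$ be invariant under a subgroup of $\Gamma$ with infinite orbits. Then the number of clusters having infinite intersection with $A$ is $P_\la$-a.s.\ equal to a constant, which is $0$, $1$ or $\infty$.
\end{lemma}

Denote by $\T_b$ the rooted tree of finite words over an alphabet of size $b$. Its root is $\emptyset$ and its graph distance is $d_\T$. We write $|v|$ for the length of $v$ and $v^-$ for its parent. A \emph{ray} is a sequence $v_0,v_1,\ldots$ with $v_i^-=v_{i-1}$ for all $i\ge 1$. The next lemma is a version of Lyons' theorem on quasi-independent percolation \cite{Lyo89}. What matters for us is that the condition $bq>1$ does not involve $L$.

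\begin{lemma}\label{tree}
Let $b\ge2$, $q\in(1/b,1]$, $L\in\N$ and $\eta>0$. Then there is a $k\in\N$ with the following property. Let $E_v$, $v\in\T_b\setminus\{\emptyset\}$, be increasing events of a Poisson process such that $P[E_v]\ge q$ for all $v$. Suppose that $(E_v)_{v\in I}$ and $(E_v)_{v\in J}$ are independent whenever $d_\T(I,J)>L$. Then with probability at least $1-\eta$ there is a ray with $|v_0|=k$ such that $E_{v_i}$ occurs for all $i\ge1$.
\end{lemma}

\begin{proof}
Let $A_v$ be the intersection of the events $E_u$ over all non-empty prefixes $u$ of $v$. Put
\[
Z_n:=b^{-n}\sum_{|v|=n}\frac{\1_{A_v}}{P[A_v]},
\]
so that $E[Z_n]=1$. Let $|v|=|v'|=n$ and let $i$ be the length of the longest common prefix of $v$ and $v'$. Let $A'$ be the intersection of the events $E_u$ over all prefixes $u$ of $v'$ with $|u|>i+L$. These $u$ are at distance greater than $L$ from every prefix of $v$. By independence and the FKG inequality,
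\[
P[A_v\cap A_{v'}]\le P[A_v]P[A']\quad\text{and}\quad P[A_{v'}]\ge q^{i+L}P[A'].
\]
The proportion of pairs $(v,v')$ with a given value of $i$ is at most $b^{-i}$. Therefore
\[
E[Z_n^2]\le q^{-L}\sum_{i\ge0}(bq)^{-i}=:1/c_1<\infty,
\]
and $P[Z_n>0]\ge c_1$ by the Cauchy--Schwarz inequality. The events $\{Z_n>0\}$ decrease. By K\"onig's lemma, with probability at least $c_1$ there is a ray from the root along which all events occur.

The same bound holds in the subtree below any vertex. Extend each of the $b^j$ words of length $j$ by $L$ further letters. The subtrees below the resulting words are at mutual distance greater than $L$. So the probability that none of them contains such a ray from its root is at most $(1-c_1)^{b^j}$. Take $k:=j+L$ with $j$ large.
\end{proof}

By \cite[Theorem 1.5]{BS97}, every nonamenable graph of bounded degree contains a bi-Lipschitz image of the binary tree. That is, there are $K\in\N$ and $f:\T_2\to X$ with
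\begin{equation}\label{bs}
K^{-1}d_\T(u,v)\le d_X(f(u),f(v))\le Kd_\T(u,v)\quad\text{for all }u,v\in\T_2.
\end{equation}
Fix an integer $M\ge 2K/a$ and define
\[
\ell:=K(M+1).
\]
Choose $r_0\in\N$ such that every vertex of $X$ is within distance $r_0$ of every $\Gamma_X$-orbit.

\begin{lemma}\label{emb}
Let $m\ge1$ and $b:=2^m$. For each $x\in X$ there is a map $\vp:\T_b\to X$ with $d_X(x,\vp(\emptyset))\le r_0$ and
\[
\frac{2m}{a}\,d_\T(u,v)\le d_X(\vp(u),\vp(v))\le m\ell\,d_\T(u,v)\quad\text{for all }u,v\in\T_b.
\]
\end{lemma}

\begin{proof}
Use $\{0,1\}^m$ as the alphabet. Let $\hat u\in\T_2$ be the binary word obtained from $u\in\T_b$ by inserting $mM$ zeros after each letter. Put $j:=d_\T(u,v)$. If one of $u,v$ is a prefix of the other, then $d_\T(\hat u,\hat v)=jm(M+1)$. Otherwise $j\ge2$, and $d_\T(\hat u,\hat v)$ lies between $jm(M+1)-2m$ and $jm(M+1)$. In both cases
\[
jmM\le d_\T(\hat u,\hat v)\le jm(M+1).
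\]
By (\ref{bs}) we may take $\vp(u):=\gamma f(\hat u)$ for a suitable $\gamma\in\Gamma_X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
(a) The function $\la\mapsto P_\la[z\lr z'\text{ in }B(z,R)]$ is non-decreasing. It is continuous because $\nu[\W_{B(z,R)}]<\infty$, and it increases to $\tau_\la(z,z')$ as $R\to\infty$. Hence $\la\mapsto\kappa_\la(n)$ is non-decreasing and lower semicontinuous, so $\Lambda$ is empty or an open half-line. By (\ref{fkg}) we have $\kappa_1(\ell)>0$. By superposition, $\kappa_j(\ell)\ge1-(1-\kappa_1(\ell))^j$ for $j\in\N$. Thus $\Lambda\ne\emptyset$.

(b) By Lemma~\ref{ns} it suffices to show that $\la\in\Lambda$ if there is $P_\la$-a.s.\ exactly one infinite cluster. Let $\theta(z)$ be the probability that $z$ lies in an infinite cluster. It is positive for some $z$, hence for all $z$ by the FKG inequality, and it takes only finitely many values. Uniqueness and the FKG inequality give $\tau_\la(z,z')\ge\theta(z)\theta(z')$. Therefore $\inf_n\kappa_\la(n)>0$ and $\la\in\Lambda$.

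(c) Fix $\la\in\Lambda$ and $m\ge 1$ with $\kappa_\la(m\ell)^2>1/b$, where $b:=2^m$. By the approximation used in (a), there are $q>1/b$, $\delta>0$, $\la_0\in(0,\la)$ and an integer $R\ge R_0$ such that
\begin{equation}\label{loc}
P_{\la_0}\big[(x,y)\lr(x',y)\text{ in }B((x,y),R)\big]\ge\sqrt{q+\delta}
\end{equation}
whenever $d_X(x,x')\le m\ell$ and $y\in Y$. Put $\eps:=(\la-\la_0)/3$. We realize $\om$ as the sum of independent Poisson processes $\om_0,\om_1,\om_2,\om_3$, where $\om_0$ has intensity $\la_0\nu$ and the others have intensity $\eps\nu$.

Let $H\subseteq Y$ be infinite and connected, put $U:=X\times H^R$, and fix $\eta>0$. Write $D_r(x,y):=B_X(x,r)\times\{y\}$. The rest of the proof consists of five steps.

\emph{Step 1: Discarding long grains.}
Fix $x\in X$ and $y,y'\in H$, and let $\vp$ be given by Lemma~\ref{emb}. For $v\in\T_b\setminus\{\emptyset\}$ define
\begin{align*}
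O_v&:=B((\vp(v),y),R)\cup B((\vp(v),y'),R)\subseteq U,\\
\hat E_v&:=\bigcap_{h\in\{y,y'\}}\big\{(\vp(v),h)\lr(\vp(v^-),h)\text{ in }B((\vp(v),h),R)\big\}.
\end{align*}
The event $\hat E_v$ depends only on the grains meeting $O_v$. By (\ref{loc}) and the FKG inequality, $P_{\la_0}[\hat E_v]\ge q+\delta$.

Given $L\in\N$, call a grain \emph{long} if it meets both $O_u$ and $O_{u'}$ for some $u,u'$ with $d_\T(u,u')>L$. A long grain which meets $O_v$ also meets some $O_u$ with $d_\T(u,v)>L/2$. The number of $u$ with $d_\T(u,v)=j$ is at most $(b+1)^j\le4^{mj}$. For such $u$, Lemma~\ref{emb} gives $d(O_u,O_v)\ge 2mj/a-2R$. With $s:=2\max_z\#B(z,R)$ we obtain from (DEC) that
\begin{equation}\label{long}
\nu[\{w\in\W_{O_v}: w\text{ is long}\}]\le C_0s^2e^{2aR}\sum_{j>L/2}(4e^{-2})^{mj}.
\end{equation}
Since $4e^{-2}<1$, we can choose $L$ so that the right-hand side is at most $\delta/\la_0$. This choice does not depend on $x,y,y'$ or $v$.

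Let $E_v$ be the event that $\hat E_v$ occurs for the process obtained from $\om_0$ by deleting all long grains. This process is Poisson, and $E_v$ is an increasing event for it. By (\ref{long}), $P[E_v]\ge q$. If $d_\T(I,J)>L$, then no remaining grain meets both $\bigcup_{v\in I}O_v$ and $\bigcup_{v\in J}O_v$. Hence $(E_v)_{v\in I}$ and $(E_v)_{v\in J}$ are independent.

\emph{Step 2: Connecting two heights.}
Let $k=k(b,q,L,\eta)$ be given by Lemma~\ref{tree} and put $r:=r_0+km\ell$. We claim that for all $x\in X$ and $y,y'\in H$,
\begin{equation}\label{vert}
P_{\la_0+\eps}[D_r(x,y)\lr D_r(x,y')\text{ in }U]\ge1-\eta.
\end{equation}
By Step 1 and Lemma~\ref{tree}, with probability at least $1-\eta$ there is a ray with $|v_0|=k$ such that $E_{v_i}$ occurs for all $i\ge 1$. Condition on such an $\om_0$, fix the ray and put $x_i:=\vp(v_i)$. The $x_i$ are distinct and $x_0\in B_X(x,r)$. For every $i$,
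\[
(x_0,y)\lr(x_i,y)\quad\text{and}\quad(x_0,y')\lr(x_i,y')\quad\text{in }U.
\]
Let $\pi$ be the vertex set of a path from $y$ to $y'$ in $H$. By Lemma~\ref{spr}, a.s.\ $\om_1$ fills one of the sets $\{x_i\}\times\pi$. Then $(x_0,y)\lr(x_0,y')$ in $U$ for $\om_0+\om_1$. This proves (\ref{vert}).

\emph{Step 3: Connecting two arbitrary balls.}
We claim that for all $z,z'\in X\times H$,
\begin{equation}\label{balls}
P_{\la_0+2\eps}[D_r(z)\lr D_r(z')\text{ in }U]\ge1-2\eta.
\end{equation}
Let $z=(x,y)$ and $z'=(x',y')$, and choose distinct $y_1,y_2,\ldots\in H$. By (\ref{vert}), for each $n$ the configuration $\om_0+\om_1$ satisfies
\begin{equation}\label{both}
D_r(x,y)\lr D_r(x,y_n)\quad\text{and}\quad D_r(x',y')\lr D_r(x',y_n)\quad\text{in }U
\end{equation}
with probability at least $1-2\eta$. By Fatou's lemma, with probability at least $1-2\eta$ there are infinitely many $n$ for which (\ref{both}) holds. Condition on such a configuration. Let $F\subseteq X$ be a finite connected set containing $B_X(x,r)\cup B_X(x',r)$. By Lemma~\ref{spr}, a.s.\ $\om_2$ fills $F\times\{y_n\}$ for one of these $n$. This proves (\ref{balls}).

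Take for a moment $H=Y$ and $\eta=1/4$. If the event in (\ref{balls}) occurs and both $D_r(z)$ and $D_r(z')$ are filled, then $z\lr z'$. So (\ref{fkg}) and the FKG inequality yield $\inf_{z,z'}\tau_\la(z,z')>0$.

\emph{Step 4: Two infinite sets are a.s.\ connected.}
Let $A,B\subseteq X\times H$ be infinite. Choose distinct $z_1,z_2,\ldots\in A$ and distinct $z_1',z_2',\ldots\in B$. By (\ref{balls}) and Fatou's lemma, with probability at least $1-2\eta$ the configuration $\om_0+\om_1+\om_2$ satisfies $D_r(z_n)\lr D_r(z_n')$ in $U$ for infinitely many $n$. By Lemma~\ref{spr}, a.s.\ $\om_3$ then fills $D_r(z_n)\cup D_r(z_n')$ for one of these $n$, and so $z_n\lr z_n'$ in $U$. Hence
\[
P_\la[A\lr B\text{ in }U]\ge1-2\eta.
\]
The number $R$ was chosen before $\eta$. Letting $\eta\searrow0$ gives (\ref{AB}).

\emph{Step 5: From extra grains to grains of the process.}
Add two fixed infinite grains $w,w'$ to $\om$. By Step 4 with $H=Y$, they a.s.\ lie in the same cluster. By the Mecke equation, the expected number of ordered pairs of infinite grains of $\om$ which lie in different clusters is at most
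\[
\la^2\iint\1_{\{\#w=\#w'=\infty\}}\big(1-P_\la[w\lr w']\big)\,\nu(dw)\,\nu(dw')=0.
\]
This completes the proof.\footnote{An extra particle, which is shown to hit the relevant random set and is then traded for an ordinary one, is also used in the zero-one law for frog processes in \cite{KZ17}. In our Poisson setting the trade is made by the Mecke equation.}
\end{proof}

\section{Recurrence and transience of clusters}\label{rec}

In this section $Y=\Z$ and $\Gamma_Y$ is the group of translations. For finite $Q\subseteq X$ we call a subset of $V$ \emph{$Q$-recurrent} if it has infinite intersection with $Q\times\Z$.

\begin{prop}\label{trans}
If $\la\notin\Lambda$, then $P_\la$-a.s.\ every cluster has finite intersection with every line $\{x\}\times\Z$.
\end{prop}

The proof rests on the following lemma. It is the analog for our model of the relative Burton--Keane theorem of Hutchcroft and Pan \cite{HP24}, and we prove it by a variant of the trifurcation argument of \cite{BK89}. A finite configuration of grains is called a \emph{plug} for $F\subseteq V$ if it has exactly one cluster and this cluster contains $F$. The following fact is shown in the appendix for finite connected $F$ with $\#F\ge2$.
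\begin{equation}\label{plug}
\begin{gathered}
\text{A Poisson process whose intensity is finite and equivalent to}\\
\text{$\nu|_{\W_{F^{R_0}}}$ is a plug for $F$ with positive probability.}
\end{gathered}
\end{equation}

\begin{lemma}\label{bk}
For all $\la>0$ and finite $Q\subseteq X$ there is $P_\la$-a.s.\ at most one $Q$-recurrent cluster.
\end{lemma}

\begin{proof}
Suppose not. By Lemma~\ref{ns} there are a.s.\ infinitely many $Q$-recurrent clusters. Choose a finite connected $F\subseteq V$ which meets at least three of them with positive probability. Let $U_k$ be the translate of $F^{R_0}$ by $k\in\Z$. By (DEC) and the Borel--Cantelli lemma, $\nu$-a.e.\ grain has finite intersection with every line $\{x\}\times\Z$. In particular, $J(w):=\{k: w\cap U_k\ne\emptyset\}$ is finite. Give each grain $w$ of $\om$ an independent label, chosen uniformly from $J(w)\cup\{*\}$. Let $S_k$ be the family of grains with label $k$. These families are finite and disjoint, and the labeled process is translation invariant.

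Let $\G$ be the graph whose vertices are the grains of $\om$, two of them being adjacent if their distance is at most $\varrho$. Its components correspond to the clusters. A \emph{branch} of $k$ is a component of $\G\setminus S_k$ which is adjacent to $S_k$ and whose union is $Q$-recurrent. We call $k$ a \emph{fork} if $S_k$ is connected in $\G$ and $k$ has at least three branches.

We first show that $\alpha:=P[0\text{ is a fork}]$ is positive. Since $P[S_0=\emptyset\mid\om]>0$ a.s., with positive probability $\om-S_0$ has three $Q$-recurrent clusters meeting $F$. The family $S_0$ is independent of $\om-S_0$, and by (\ref{plug}) it is a plug for $F$ with positive probability. If both events occur, then $0$ is a fork.

For each fork $k$ contract $S_k$ to a single vertex $s_k$, and call the resulting graph $\G'$. We claim that a.s.\ every branch of every fork contains $s_j$ for some other fork $j$. Say that a covered vertex $z\in Q\times\Z$ \emph{sees} the fork $k$ if some path in $\G'$ leads from a grain containing $z$ to $s_k$ without visiting any other $s_j$. Whenever $z=(x,t)$ sees exactly one fork $k$, send unit mass from $t$ to $k$. Each $t\in\Z$ sends out at most $\#Q$. By translation invariance, the expected mass received by each $k$ is also at most $\#Q$. Now suppose that a branch of a fork $k$ contains no $s_j$. Then every vertex of $Q\times\Z$ which is covered by this branch and not by $S_k$ sees $k$ and no other fork. There are infinitely many such vertices, so $k$ receives infinite mass. This has probability zero, and the claim follows.

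Call a fork $k$ \emph{$D$-good} if three different branches of $k$ each contain some $s_j$ with $|j-k|\le D$. By the claim we can choose $D$ so that $0$ is a $D$-good fork with probability at least $3\alpha/4$. Let $I$ be the set of forks in $[-n-D,n+D]$. In each component of $\G'$ which meets $\{s_k:k\in I\}$, take a minimal finite tree containing all its vertices from this set. The leaves of these trees belong to $\{s_k:k\in I\}$. Every $D$-good fork in $[-n,n]$ has degree at least three in its tree. A finite tree has no more vertices of degree at least three than it has leaves. Hence there are at most $\#I/2$ such forks. Taking expectations gives
\[
\tfrac34\alpha(2n+1)\le\tfrac12\alpha(2n+2D+1),
\]
which is false for large $n$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{trans}]
Suppose that an $\{x_0\}$-recurrent cluster exists with positive probability. By translation invariance, the increasing event that $(x_0,0)$ lies in such a cluster has some probability $\theta>0$. Let $x,x'\in\Gamma_Xx_0$. By the FKG inequality, with probability at least $\theta^2$ the clusters of $(x,0)$ and $(x',0)$ are both $\{x,x'\}$-recurrent. By Lemma~\ref{bk} they then coincide, so $\tau_\la((x,0),(x',0))\ge\theta^2$. Together with (\ref{fkg}) this gives $\kappa_\la(n)\ge p_\la^{2r_0}\theta^2$ for all $n$. Hence $\la\in\Lambda$.
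\end{proof}

\section{Applications of Theorem \ref{main}}\label{ex}

We shall use that on a nonamenable graph of bounded degree the simple random walk, lazy or not, has spectral radius less than one, see \cite[Chapter 6]{LP16}.

\subsection{The social network model}

\begin{proof}[Proof of Theorem \ref{sn}]
Take $Y=\Z$ with its translations, $\Gamma_X=\Aut(X)$ and $\varrho=0$. Let $p_n(\cdot,\cdot)$ be the $n$-step transition probabilities of the lazy walk and let $\rho<1$ be its spectral radius. Extend each walker to negative times by an independent lazy walk. The grain of a walker $(\xi_t)_{t\in\Z}$ is the set $\{(\xi_t,t):t\in\Z\}$. These grains form a Poisson process with intensity $\la\nu$, where $\nu$ is the sum over $x\in X$ of the laws of the grain given $\xi_0=x$.

Since $X$ is regular, $p_1$ is symmetric. So $\nu$ is invariant under time shifts and (INV) holds. For $z=(x,t)$ and $z'=(x',t')$,
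\[
\nu[\W_z\cap\W_{z'}]=p_{|t-t'|}(x,x')\le\rho^{|t-t'|}\1_{\{d_X(x,x')\le|t-t'|\}}\le\rho^{d(z,z')/2},
\]
which is (DEC). A lazy step joins $(x,t)$ to $(x,t+1)$. If $x'$ is a neighbor of $x$, then a step of a second walker from $x'$ to $x$ joins $(x',t)$ to $(x,t+1)$. Thus (EL) holds with $R_0=1$.

Let $\la\in\Lambda$ and let $R$ be as in Theorem~\ref{main}(c). For $H:=\{R,R+1,\ldots\}$ we have $H^R=\{0,1,\ldots\}$. Add two walkers with fixed grains $w$ and $w'$, and apply (\ref{AB}) to $w\cap(X\times H)$ and $w'\cap(X\times H)$. It follows that these two walkers are a.s.\ linked by a chain of meetings at non-negative times. By the Mecke equation, as in Step 5, the model is a.s.\ connected.

Now let $\la\notin\Lambda$. All clusters are infinite and there is at least one, so by Theorem~\ref{main}(b) there are infinitely many. The grains of a friend cluster lie in a single cluster, and every cluster contains the grain of some walker. Hence there are infinitely many friend clusters. Together with the previous paragraph and Theorem~\ref{main}(a), this shows that $\Lambda=(\la_c,\infty)$ and proves (i). Statement (ii) follows from Proposition~\ref{trans}. Finally, $P_\la[x\sim x']\le\tau_\la((x,0),(x',0))$, and by the definition of $\Lambda$,
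\[
\kappa_\la(n)\le2^{-\lfloor n/\ell\rfloor/2}.
\]
This gives (iii) with $c=(\log2)/(2\ell)$.
\end{proof}

\begin{problem}
Determine the exact rate of decay of $P_{\la_c}[x\sim x']$ on the regular tree.
\end{problem}

\subsection{Bernoulli percolation and random interlacements}

\begin{proof}[Proof of Theorem \ref{ber}]
Let $\nu$ be the counting measure on the edges of $V$, regarded as two-element sets, and let $\varrho=0$. Our three assumptions clearly hold. Apart from isolated vertices, the clusters are those of bond percolation with parameter $1-e^{-\la}$. Put $p^*:=1-e^{-\la_u}<1$.

On a quasi-transitive graph, the infimum of the connection probabilities over all pairs of vertices vanishes for every $p<p_u$. This is due to \cite{LS99} in the unimodular case and to \cite{Tan19} in general. Theorem~\ref{main}(c) therefore gives $p_u\le p^*$. By Theorem~\ref{main}(a) and (b), for every $p\le p^*$ there is a.s.\ no unique infinite cluster.
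\end{proof}

The interlacement set at level $u$ on a transient graph is the union of the traces of a Poisson process of doubly infinite random walk trajectories \cite{Szn10}, \cite{Tei09}. Teixeira and Tykesson \cite{TT13} showed that on a nonamenable transitive graph this set has infinitely many components for small $u$, and that there is a single threshold for its connectivity. We obtain the behavior at this threshold on all nonamenable products.

\begin{cor}[\textbf{Random interlacements}]\label{ri}
Let $X$ and $Y$ be as in Theorem~\ref{ber}. There is a $u_c<\infty$ such that the interlacement set on $X\times Y$ is a.s.\ connected for $u>u_c$ and has a.s.\ infinitely many components for $0<u\le u_c$.
\end{cor}

\begin{proof}
Let $\nu$ be the image of the interlacement intensity measure under the trace map. It is invariant under all automorphisms. With $\varrho=1$ the clusters are the components of the interlacement set. The trajectories which meet a finite set $A$, observed from their first entrance into $A$, have intensity $\sum_{z\in A}e_A(z)\mathbf P_z$. Here $\mathbf P_z$ is the law of simple random walk from $z$ and $e_A(z)\le\Delta$ is the equilibrium measure. Since $e_{\{z\}}(z)>0$, (EL) holds. The graph $V$ is nonamenable, so its spectral radius $\rho$ is less than one. Therefore
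\[
\nu[\W_z\cap\W_{z'}]\le\Delta\big(\mathbf P_z[\text{hit }z']+\mathbf P_{z'}[\text{hit }z]\big)\le2\Delta^{3/2}\sum_{n\ge d(z,z')}\rho^n,
\]
which gives (DEC). All grains are infinite, so the claim follows from Theorem~\ref{main} with $u_c=\la_u$.
\end{proof}

\begin{cex}[\textbf{Finite second factor}]
The assumption that $Y$ is infinite cannot be dropped. Let $Y$ be a single vertex and let $X$ be a one-ended planar nonamenable transitive graph. Bond percolation satisfies (INV), (DEC) and (EL). However, $p_u<1$ and the infinite cluster at $p_u$ is unique \cite{BS01}.\hfill$\Box$
\end{cex}

\appendix
\section{Technical results}

Let $U,U'\subseteq V$ be finite, and let the events $E$ and $E'$ depend only on the grains in $\W_U$ and $\W_{U'}$, respectively. Then
\begin{equation}\label{cov}
\big|P_\la[E\cap E']-P_\la[E]P_\la[E']\big|\le2\la C_0\,\#U\,\#U'\,e^{-a\,d(U,U')}.
\end{equation}
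Indeed, let $E''$ be the event that $E'$ occurs after all grains meeting $U$ have been deleted. Then $E''$ is independent of $E$, and $P_\la[E'\triangle E'']\le\la\nu[\W_U\cap\W_{U'}]$. Now apply (DEC).

\begin{proof}[Proof of Lemma \ref{spr}]
Let $I_n$ be the indicator of the event that $F_n$ is filled. It depends only on the grains meeting $F_n^{R_0}$. By (\ref{fkg}), $\inf_nE_\eps[I_n]>0$. For fixed $j$ we have $d(F_j,F_n)\to\infty$ as $n\to\infty$. By (\ref{cov}) we may pass to a subsequence along which $|\mathrm{Cov}(I_j,I_n)|\le2^{-n}$ for all $j<n$. Then $I_1+\cdots+I_n$ has mean of order $n$ and variance $O(n)$. By Chebyshev's inequality, the probability that this sum vanishes tends to zero.
\end{proof}

\begin{proof}[Proof of {\rm(\ref{plug})}]
All the processes in question have equivalent laws. By (\ref{fkg}), such a process fills $F$ with positive probability. On this event the grains contained in the cluster of $F$ form a plug. Retain each grain independently with probability $1/2$. With positive probability exactly these grains are retained. The thinned process is again one of the processes in question.
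\end{proof}

\begin{proof}[Proof of Lemma \ref{ns}]
We follow Newman and Schulman \cite{NS81}. Every event can be approximated by events which depend only on the grains meeting a finite set. The given subgroup moves any finite set arbitrarily far away from itself. So by (\ref{cov}) all events invariant under this subgroup have probability $0$ or $1$. Hence the number of clusters having infinite intersection with $A$ is a.s.\ a constant $N$.

Suppose that $2\le N<\infty$. Choose a finite connected set $F$ which meets all $N$ of these clusters with positive probability. Let $\om'$ be an independent Poisson process with intensity $\nu|_{\W_{F^{R_0}}}$. The law of $\om+\om'$ is equivalent to $P_\la$. By (\ref{plug}), with positive probability $F$ meets all $N$ clusters and $\om'$ is a plug for $F$. In this case every cluster of $\om+\om'$ which does not contain $F$ is a cluster of $\om$ disjoint from $F$. So at most one cluster of $\om+\om'$ has infinite intersection with $A$. This contradicts $N\ge2$.
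\end{proof}

\end{document}
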